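# The Gauss–Bonnet integrand and the minimal volume of even-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the Gauss–Bonnet–Chern integrand can grow with the dimension $n$ when all sectional curvatures lie in $[-1,1]$. Relative to the unit sphere, its largest value is exponential in $n$: it lies between $\frac12e^{(n-2)/222}$ and $2^n$. The classical estimates grow like $n^{n/2}$, up to an exponential factor.

It follows that every metric with $|\sec|\le1$ on an even-dimensional sphere has more volume than the round sphere of radius $1/2$. The conjectured sharp radius is $1$. We do not prove that conjecture, and our lower bound shows that no pointwise estimate of the integrand can prove it. We do obtain the radius $1-o(1)$ for metrics whose curvature tensor has norm $o(n^{3/2})$. The main tool is a Hadamard-type inequality for the top exterior power of a four-form.

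## 1. Introduction

This paper concerns the amount of volume that a manifold of bounded curvature needs in order to carry a nonzero Euler characteristic. Following Gromov [11], define the *minimal volume* of a closed manifold $M$ by

$$
\operatorname{MinVol}(M)=\inf\{\operatorname{vol}(M,g):|\sec_g|\le1\}.
$$

Odd-dimensional spheres have minimal volume zero. For even $n$ the Gauss–Bonnet–Chern theorem shows that $\operatorname{MinVol}(S^n)>0$, and we can write

$$
\operatorname{MinVol}(S^n)=\mu_n^{\,n}\,\sigma_n,\qquad 0<\mu_n\le1, \tag{1.1}
$$

where $\sigma_n$ is the volume of the unit $n$-sphere. A long-standing conjecture, usually attributed to Gromov, says that the round metric is optimal, so that $\mu_n=1$. See Chapter 11 of [5] for background. To our knowledge this is known only for $n=2$, and it was not known whether $\mu_n$ stays away from zero.

Behind the lower bound on $\mu_n$ is an algebraic problem, studied by Berger [4] and by Bourguignon and Karcher [8]. How large can the Gauss–Bonnet–Chern integrand be, given bounds on the sectional curvature? Normalize the integrand to equal $1$ on the unit sphere, and let $\Gamma_n$ be its largest absolute value when $|\sec|\le1$. Then $\mu_n\ge\Gamma_n^{-1/n}$. The method of [8] passes through the curvature operator, whose eigenvalues can be of order $n$. It therefore gives only $\mu_n\ge c/\sqrt n$.

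We do three things. First, we show that $\Gamma_n<2^n$, and hence that $\mu_n>1/2$ for every even $n$. This determines $\operatorname{MinVol}(S^n)^{1/n}$ to within a factor of two. It comes from a general inequality for four-forms, which also bounds all the Lipschitz–Killing curvatures of a manifold.

Second, we show that $\Gamma_n$ does grow exponentially. Thus the algebraic problem is solved up to the base of the exponential.

Third, we locate the source of this growth. The bound $|\sec|\le1$ allows the curvature tensor to have Euclidean norm of order $n^{3/2}$. If the norm is of smaller order, the exponential factor disappears, and the conjectured radius is asymptotically correct.

The exact equality $\mu_n=1$ remains open for $n\ge4$.

Section 2 contains the definitions and the main statements, and Section 3 derives their geometric consequences. Section 4 lists the outside results and ideas that we use, and Sections 5–7 give the proofs. The result for curvature tensors of small norm is stated and proved in Section 8.

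## 2. Four-forms, curvature tensors and the main results

### 2.1. Four-forms

Let $F$ be a Euclidean space with orthonormal basis $(e_i)$. We identify vectors with covectors, and give $\Lambda F$ the inner product for which the monomials $e_I$ are orthonormal. We write $\iota_x$ for the interior product with $x$, and $\iota_i$ for $\iota_{e_i}$. Powers of forms are exterior powers.

We use two norms on four-forms $\varphi\in\Lambda^4F$:

$$
a(\varphi)=\max_{\eta\in\Lambda^2F,\ |\eta|=1}|\langle\varphi,\eta\wedge\eta\rangle|,\qquad
b(\varphi)=\max_{x\in F,\ |x|=1}|\iota_x\varphi|. \tag{2.1}
$$

Thus $a(\varphi)$ is the operator norm of the symmetric matrix $(\varphi_{ijkl})$, with rows indexed by $i<j$ and columns by $k<l$. Since $\sum_i|\iota_i\varphi|^2=4|\varphi|^2$, we have

$$
4|\varphi|^2\le b(\varphi)^2\dim F. \tag{2.2}
$$

### 2.2. Curvature tensors

Let $E$ be a Euclidean space of dimension $n=2m$, and let $R$ be an algebraic curvature tensor on $E$. Our sign convention is that $R(x,y,x,y)$ is the sectional curvature of the plane spanned by an orthonormal pair $x,y$. Write $\|R\|_{\sec}$ for the largest absolute value of a sectional curvature, and put $|R|^2=\sum_{i,j,k,l}R_{ijkl}^2$.

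The normalized Gauss–Bonnet–Chern integrand is

$$
\kappa(R)=\frac1{2^m\,n!}\sum_{\pi,\pi'\in\mathfrak S_n}\operatorname{sgn}(\pi)\operatorname{sgn}(\pi')\prod_{j=1}^mR_{\pi(2j-1)\,\pi(2j)\,\pi'(2j-1)\,\pi'(2j)}.
$$

It is homogeneous of degree $m$, and equals $1$ for constant curvature $1$. The constant of the Introduction is

$$
\Gamma_n=\max\{|\kappa(R)|:\|R\|_{\sec}\le1\}.
$$

Let $(e_i)$ and $(f_i)$ be the copies of an orthonormal basis of $E$ in the two summands of $E\oplus E$. To $R$ we attach the four-form

$$
V_R=\sum_{i<j,\ k<l}R_{ijkl}\,e_i\wedge e_j\wedge f_k\wedge f_l .
$$

Expanding its top power gives

$$
\frac{V_R^m}{m!}=(n-1)!!\;\kappa(R)\;e_1\wedge\dots\wedge e_n\wedge f_1\wedge\dots\wedge f_n. \tag{2.3}
$$

Throughout, $(-1)!!=1$.

### 2.3. Lipschitz–Killing curvatures

For a closed Riemannian manifold of even dimension $n$, the Gauss–Bonnet–Chern theorem [9] reads

$$
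\chi(M)=\frac2{\sigma_n}\int_M\kappa(R)\,d\mathrm{vol}. \tag{2.4}
$$

More generally, a closed Riemannian manifold of any dimension $d$ has Lipschitz–Killing curvatures

$$
\mathcal L_{d-2j}(M)=\frac{(2j-1)!!}{(2\pi)^j}\int_M\sum_{|I|=2j}\kappa(R|_{E_I})\,d\mathrm{vol},\qquad 1\le j\le d/2. \tag{2.5}
$$

Here $E_I$ runs over the coordinate subspaces of an orthonormal frame. Together with the volume, these are the coefficients in Weyl's tube formula and in the Gaussian kinematic formula; see [1].

### 2.4. Main results

We begin with the general inequality. Its constants do not depend on the dimension.

**Theorem 2.1.** *Let $\dim F=4m$ and $V\in\Lambda^4F$, and put $a=a(V)$, $b=b(V)$. Then*

$$
\frac{|V^m|}{m!}\le\Big(\frac13a^2+\frac74ab+\frac54b^2\Big)^{m/2}.
$$

Applied to $V_R$, this gives the upper half of the next theorem. The lower half comes from a construction.

**Theorem 2.2.** *For every even $n\ge2$,*

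$$
\Gamma_n\le(4e/3)^{n/2}<2^n. \tag{2.6}
$$

*For every even $n\ge4$,*

$$
\Gamma_n\ge\max\Big\{1+\frac8{3(n-1)(n-3)},\ \frac12e^{(n-2)/222}\Big\}. \tag{2.7}
$$

**Corollary 2.3.** *Every closed manifold $M$ of even dimension $n$ satisfies*

$$
\operatorname{MinVol}(M)\ge\Big(\frac3{4e}\Big)^{n/2}\frac{|\chi(M)|}2\,\sigma_n .
$$

*In particular, $2^{-n}\sigma_n<\operatorname{MinVol}(S^n)\le\sigma_n$.*

**Corollary 2.4.** *If $M$ is a closed Riemannian $d$-manifold with $|\sec|\le1$, and $S^d$ is the unit sphere, then for $1\le j\le d/2$,*

$$
\frac{|\mathcal L_{d-2j}(M)|}{\operatorname{vol}(M)}\le\Big(\frac{4e}3\Big)^j\,\frac{\mathcal L_{d-2j}(S^d)}{\sigma_d}.
$$

### 2.5. Relation to earlier estimates

Berger [4] estimated $\kappa(R)$ through the individual components of $R$. Bourguignon and Karcher [8] expanded it in eigenforms of the curvature operator $\mathcal R$. That expansion gives $|\kappa(R)|\le\|\mathcal R\|^m$, and hence

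$$
\Gamma_n\le\Big(\frac{2n-1}3\Big)^{n/2}.
$$

We know of no published bound of a smaller order of growth. Inequality (2.6) replaces $(2n-1)/3$ by an absolute constant, and is the stronger bound for all $n\ge6$. Inequality (2.7) shows that this constant cannot be $1+o(1)$.

Sharp results are known under further hypotheses.

- For metrics on $S^{2m}$ with $0<\sec\le1$, Klingenberg's injectivity radius estimate and Berger's isoembolic inequality give $\operatorname{vol}\ge\sigma_{2m}$; see [5].
- In dimension four, Ville [15] proved that $\kappa\le1$ when $-1\le\sec\le0$; see also [7].
- Besson, Courtois and Gallot [6] proved that real hyperbolic metrics realize the minimal volume.

None of these applies to a general metric with $|\sec|\le1$ on a sphere.

## 3. The Gauss–Bonnet route to minimal volume

Both corollaries follow at once from (2.6). By homogeneity and (2.4), every metric on a closed manifold of even dimension $n$ satisfies

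$$
|\chi(M)|\le\frac{2\,\Gamma_n}{\sigma_n}\int_M\|R\|_{\sec}^{n/2}\,d\mathrm{vol}. \tag{3.1}
$$

This gives Corollary 2.3, since $\chi(S^n)=2$ and the round metric supplies the upper bound.

For Corollary 2.4, note that restricting $R$ to a subspace does not increase $\|R\|_{\sec}$. Each summand in (2.5) is therefore at most $\Gamma_{2j}$ in absolute value, while on the unit sphere it equals $1$.

The lower bounds (2.7) mark the limit of this route. Every algebraic curvature tensor occurs at a point of some Riemannian manifold. Since $\Gamma_n>1$ for all even $n\ge4$, the pointwise inequality $\kappa\le1$, which would give $\mu_n=1$, fails in each of these dimensions. Moreover,

$$
\limsup_{n\to\infty}\Gamma_n^{-1/n}\le e^{-1/222}<1,
$$

so (3.1) cannot even give $\mu_n\to1$. This says nothing against the conjecture itself, because our examples are tensors at a point and not metrics on the sphere.

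## 4. What the proofs use

The proofs take place in finite-dimensional exterior and Clifford algebras. Apart from Stirling's formula, we quote three results.

* **Berger's inequality** [3]. If all sectional curvatures of $R$ lie in $[K_0,K_1]$, then $|R(x,y,z,w)|\le\frac23(K_1-K_0)$ for orthonormal $x,y,z,w$.
* **The Sudakov–Fernique inequality** [1]. Let $X$ and $Y$ be continuous centered Gaussian processes on a compact set. If $\mathbb E(X_p-X_q)^2\le\mathbb E(Y_p-Y_q)^2$ for all $p,q$, then $\mathbb E\max X\le\mathbb E\max Y$.
* **Gaussian concentration** [13]. If $Z$ is an $s$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2s^2/2}$ for all real $\lambda$.

We also borrow an idea from the theory of fermions. One splits a quartic expression into linear and cubic factors, applies the Cauchy–Schwarz inequality, and uses the fact that anticommutators of cubic expressions have no terms of degree six. This goes back to Bell [2]. Christiansen [10] used it for two-body density matrices, and Hastings and O'Donnell [12] used it for random quartic Hamiltonians. Related bounds in terms of the coefficient matrix appear in Section 4 of Parekh [14]. Inequality (5.5) below is an instance of this idea.

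We add two steps. The pair of norms (2.1) reproduces itself under the operation just described, so the estimate can be fed back into itself, with no loss depending on the dimension. We then sum a two-sided version of the estimate along the chain $1,V,\dots,V^m$.

## 5. Proof of Theorem 2.1

We first bound the norm of a four-form acting through a Clifford algebra. We then bound $|V^m|$ in terms of an operator $A$, and finally recognize $A$ as a Clifford element.

### 5.1. Sums of squares of two-forms

Say that a finite family $(\omega_p)$ of two-forms *has bounds $(u,v)$* if, for all two-forms $\eta$ and all vectors $x$,

$$
\sum_p\langle\omega_p,\eta\rangle^2\le u^2|\eta|^2,\qquad\sum_p|\iota_x\omega_p|^2\le v^2|x|^2 .
$$

For a four-form $\varphi$, put $\varphi_{ij}=\iota_j\iota_i\varphi$. These two-forms are the rows of the matrix $(\varphi_{ijkl})$, and $\sum_{i<j}|\iota_x\varphi_{ij}|^2=3|\iota_x\varphi|^2$. Hence

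$$
(\varphi_{ij})_{i<j}\ \text{ has bounds }\ \big(a(\varphi),\sqrt3\,b(\varphi)\big). \tag{5.1}
$$

We claim that if $(\omega_p)$ has bounds $(u,v)$, then $q=\sum_p\omega_p\wedge\omega_p$ satisfies

$$
a(q)\le2u^2+2v^2,\qquad b(q)\le2\sqrt3\,uv. \tag{5.2}
$$

Let $W$ and $Y$ be the skew matrices of two-forms $\omega$ and $\eta$. We have $(\omega\wedge\omega)_{ijkl}=2(W_{ij}W_{kl}-W_{ik}W_{jl}+W_{il}W_{jk})$, and so

$$
\langle\omega\wedge\omega,\eta\wedge\eta\rangle=2\langle\omega,\eta\rangle^2-\operatorname{tr}(WYWY).
$$

Now $|\operatorname{tr}(WYWY)|\le\|WY\|_{\rm HS}^2$. Applying the second bound on the family to each column of $Y$ gives

$$
\sum_p\|W_pY\|^2_{\rm HS}\le v^2\|Y\|^2_{\rm HS}=2v^2|\eta|^2 .
$$

This proves the first half of (5.2).

For the second half, write $\iota_xq=2\sum_p\iota_x\omega_p\wedge\omega_p$. The exterior product $\Lambda^1\otimes\Lambda^2\to\Lambda^3$ has norm at most $\sqrt3$, and the Gram matrix of the $\omega_p$ has norm at most $u^2$. Therefore

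$$
|\iota_xq|^2\le12\,\Big|\sum_p\iota_x\omega_p\otimes\omega_p\Big|^2\le12u^2\sum_p|\iota_x\omega_p|^2\le12u^2v^2|x|^2 .
$$

### 5.2. Four-forms in a Clifford algebra

Let $\gamma_1,\dots,\gamma_L$ be self-adjoint operators on a finite-dimensional complex Hilbert space, with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Define a linear map $c$ on $\Lambda\mathbb R^L$ by

$$
c(e_{i_1}\wedge\dots\wedge e_{i_k})=\gamma_{i_1}\cdots\gamma_{i_k}\qquad(i_1<\dots<i_k).
$$

For a two-form $\omega$ and a three-form $T$, the operators $c(\omega)$ and $c(T)$ are skew-adjoint, and

$$
c(\omega)^*c(\omega)=|\omega|^2-c(\omega\wedge\omega),\qquad
c(T)^*c(T)=|T|^2-\sum_jc(\iota_jT\wedge\iota_jT). \tag{5.3}
$$

To check this, expand the squares in monomials. Monomials of degree two or three square to $-1$. Two distinct quadratic monomials anticommute unless they are disjoint. Two distinct cubic monomials anticommute unless they share exactly one index, and in that case $(\gamma_j\gamma_k\gamma_l)(\gamma_j\gamma_{k'}\gamma_{l'})=\gamma_k\gamma_l\gamma_{k'}\gamma_{l'}$.

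For a four-form $\varphi$, put $\varphi'=\sum_{i<j}\varphi_{ij}\wedge\varphi_{ij}$. Within this subsection write $a=a(\varphi)$ and $b=b(\varphi)$. By (5.1) and (5.2),

$$
a(\varphi')\le2a^2+6b^2,\qquad b(\varphi')\le6ab. \tag{5.4}
$$

We have $4c(\varphi)=\sum_i\gamma_i\,c(\iota_i\varphi)$, and the $\gamma_i$ are unitary. So for a unit vector $\psi$, the Cauchy–Schwarz inequality and (5.3) give

$$
16\,|c(\varphi)\psi|^2\le L\sum_i|c(\iota_i\varphi)\psi|^2=L\big(4|\varphi|^2-2\langle\psi,c(\varphi')\psi\rangle\big).
$$

With (2.2), this becomes

$$
\Big(\frac{\|c(\varphi)\|}L\Big)^2\le\frac{b^2}{16}+\frac18\cdot\frac{\|c(\varphi')\|}L. \tag{5.5}
$$

Consider the norm $\ell(\varphi)=\frac13a(\varphi)+\frac7{12}b(\varphi)$. By (5.4),

$$
\frac{b^2}{16}+\frac{\ell(\varphi')}8\le\frac{a^2}{12}+\frac{7ab}{16}+\frac{5b^2}{16}
=\ell(\varphi)^2-\frac{4a^2-7ab+4b^2}{144}\le\ell(\varphi)^2 .
$$

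Let $\theta$ be the supremum of $\|c(\varphi)\|/(L\,\ell(\varphi))$ over all nonzero $\varphi\in\Lambda^4\mathbb R^L$. It is finite, because this space is finite-dimensional. The last two displays give $\theta^2\le\max(1,\theta)$, and so $\theta\le1$. We have proved that

$$
\|c(\varphi)\|\le L\Big(\frac13a(\varphi)+\frac7{12}b(\varphi)\Big). \tag{5.6}
$$

### 5.3. A Hadamard-type inequality

Now let $N=\dim F=4m$ and $V\in\Lambda^4F$. Write $\varepsilon(T)$ for left exterior multiplication by $T$ on $\Lambda F$, and $\varepsilon_i$ for $\varepsilon(e_i)$, so that $\varepsilon_i^*=\iota_i$. On $\Lambda^kF$ we have $\sum_i\varepsilon_i\iota_i=k$ and $\sum_i\iota_i\varepsilon_i=N-k$. Define

$$
\tau_i=\varepsilon(\iota_iV),\qquad A=\sum_i(\tau_i^*\tau_i+\tau_i\tau_i^*).
$$

The operator $A$ preserves degree. Suppose that $A_0,\dots,A_m$ are positive numbers with $A\le A_j$ on $\Lambda^{4j}F$. We claim that

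$$
\Big(\frac{|V^m|}{m!}\Big)^2\le\prod_{j=1}^m\frac{\max(A_{j-1},A_j)}N. \tag{5.7}
$$

We may assume that $V^m\ne0$. Put $\psi_j=V^j/|V^j|$ for $0\le j\le m$. Put $r_j=|V^j|^2/|V^{j-1}|^2$ for $1\le j\le m$, and $r_0=r_{m+1}=0$.

Since $\tau_iV^j=\iota_iV^{j+1}/(j+1)$, we have

$$
\sum_i|\tau_i\psi_j|^2=\frac{4r_{j+1}}{j+1}.
$$

Since $\sum_i\tau_i\varepsilon_i=-4\varepsilon(V)$, for $j\ge1$ we also have

$$
4\sqrt{r_j}=-\sum_i\langle\tau_i^*\psi_j,\varepsilon_i\psi_{j-1}\rangle
\le\Big(\sum_i|\tau_i^*\psi_j|^2\Big)^{1/2}\sqrt{4(m+1-j)} .
$$

Together, these give

$$
\frac{4r_{j+1}}{j+1}+\frac{4r_j}{m+1-j}\le\langle\psi_j,A\psi_j\rangle\le A_j,\qquad0\le j\le m .
$$

Divide by $A_j$ and sum over $j$. Using $\frac1j+\frac1{m+1-j}=\frac{m+1}{j(m+1-j)}$, we obtain

$$
\sum_{j=1}^m\frac{4r_j}{j(m+1-j)\max(A_{j-1},A_j)}\le1 .
$$

By the arithmetic–geometric mean inequality, the product of these $m$ summands is at most $m^{-m}$. Since $\prod_jr_j=|V^m|^2$ and $\prod_jj(m+1-j)=(m!)^2$, this is (5.7).

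### 5.4. The operator $A$ as a Clifford element

For a form $T$ of degree $d$ and a set of indices $I$, let $T_I$ be the contraction of $T$ with the $e_i$, $i\in I$, taken in increasing order. We use the normal ordering identity

$$
\varepsilon(T)^*\varepsilon(T)=\sum_I(-1)^{d-|I|}\,\varepsilon(T_I)\,\varepsilon(T_I)^*. \tag{5.8}
$$

It suffices to check its bilinear version on monomials $e_C\wedge e_S$ and $e_C\wedge e_{S'}$ of degree $d$, with $C,S,S'$ disjoint. For these, the left side equals

$$
(-1)^{d-|C|}\,\varepsilon(e_{S'})\prod_{i\in C}(1-\varepsilon_i\iota_i)\;\varepsilon(e_S)^* .
$$

Expanding the product gives the right side, where $I\subset C$ is the set of factors in which the term $1$ is chosen.

Put $D_k=\sum_{|I|=k}\varepsilon(V_I)\varepsilon(V_I)^*$, so that $D_4=|V|^2$, and put $P_{ij}=\varepsilon(V_{ij})$. Applying (5.8) to the forms $\iota_iV$ and $V_{ij}$ gives

$$
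A=2D_2-3D_3+4D_4,\qquad\sum_{i<j}(P_{ij}^*P_{ij}+P_{ij}P_{ij}^*)=2D_2-3D_3+6D_4 .
$$

Hence

$$
A=\sum_{i<j}(P_{ij}^*P_{ij}+P_{ij}P_{ij}^*)-2|V|^2. \tag{5.9}
$$

On $\Lambda F\otimes\mathbb C$, the $L=2N$ operators

$$
\gamma_i=\varepsilon_i+\iota_i,\qquad\gamma_i'=\sqrt{-1}\,(\iota_i-\varepsilon_i)
$$

satisfy the hypotheses of Section 5.2. They define a map $c$ on $\Lambda(F\oplus F)$.

If $\omega\in\Lambda^2F$ has skew matrix $W$, let $\omega^+$ and $\omega^\times$ be the two-forms on $F\oplus F$ with matrices

$$
\begin{pmatrix}W&0\\0&-W\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&W\\W&0\end{pmatrix}.
$$

Since $2\varepsilon_i=\gamma_i+\sqrt{-1}\,\gamma_i'$, we have $4\varepsilon(\omega)=c(\omega^+)+\sqrt{-1}\,c(\omega^\times)$. By (5.3),

$$
\varepsilon(\omega)^*\varepsilon(\omega)+\varepsilon(\omega)\varepsilon(\omega)^*
=\frac12|\omega|^2-\frac18\,c(\omega^+\wedge\omega^++\omega^\times\wedge\omega^\times).
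$$

Substitute this in (5.9), and use $\sum_{i<j}|V_{ij}|^2=6|V|^2$. The result is

$$
A=|V|^2-\frac18c(q),\qquad q=\sum_{i<j}\big(V_{ij}^+\wedge V_{ij}^++V_{ij}^\times\wedge V_{ij}^\times\big). \tag{5.10}
$$

### 5.5. Completing the proof

Write $a=a(V)$ and $b=b(V)$. The maps $\omega\mapsto\omega^+/\sqrt2$ and $\omega\mapsto\omega^\times/\sqrt2$ are isometries with orthogonal ranges. Also,

$$
|\iota_{(x,y)}\omega^+|^2+|\iota_{(x,y)}\omega^\times|^2=2|\iota_x\omega|^2+2|\iota_y\omega|^2 .
$$

It therefore follows from (5.1) that

$$
(V_{ij}^+,V_{ij}^\times)_{i<j}\ \text{ has bounds }\ (\sqrt2\,a,\sqrt6\,b). \tag{5.11}
$$

By (5.2), $a(q)\le4a^2+12b^2$ and $b(q)\le12ab$. Now (5.10), (2.2) and (5.6) give

$$
A\le\frac{Nb^2}4+\frac{2N}8\Big(\frac43a^2+4b^2+7ab\Big)=N\Big(\frac13a^2+\frac74ab+\frac54b^2\Big).
$$

Taking every $A_j$ in (5.7) equal to the right side proves Theorem 2.1. ∎

## 6. Proof of Theorem 2.2: the upper bound

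Let $\|R\|_{\sec}\le1$. We show that both norms of $V_R$ are of order at most $n$.

### 6.1. The norm $a(V_R)$

In a suitable orthonormal basis, any two-form on $E$ can be written as $\sum_j\lambda_je_{2j-1}\wedge e_{2j}$. Berger's inequality then gives the estimate of [8] for the curvature operator:

$$
\|\mathcal R\|\le1+\frac43(m-1)=\frac{2n-1}3\le n-1. \tag{6.1}
$$

Write a two-form on $E\oplus E$ as $\eta=\eta_1+\eta_2+\sum_{i,k}X_{ik}\,e_i\wedge f_k$, where $\eta_1$ and $\eta_2$ are two-forms on the two summands. Then

$$
\langle V_R,\eta\wedge\eta\rangle=2\langle\mathcal R\eta_1,\eta_2\rangle-\sum_{i,j,k,l}R_{ijkl}X_{ik}X_{jl}.
$$

The first term is at most $(n-1)(|\eta_1|^2+|\eta_2|^2)$ in absolute value. In the second, the symmetric and skew parts of $X$ contribute separately, because $R_{ijkl}=R_{klij}$.

If $X$ is symmetric, with eigenvalues $\lambda_i$, then in an eigenbasis the sum equals $\sum_{i\ne j}\lambda_i\lambda_jR_{ijij}$. Its absolute value is at most $(n-1)\|X\|_{\rm HS}^2$.

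If $X$ is skew, the Bianchi identity $R_{ijkl}-R_{kjil}=R_{ikjl}$ turns the sum into $\frac12\sum R_{ikjl}X_{ik}X_{jl}$. Its absolute value is at most $\|\mathcal R\|\,\|X\|^2_{\rm HS}$.

Altogether,

$$
a(V_R)\le n-1. \tag{6.2}
$$

### 6.2. The norm $b(V_R)$

Define a quadratic form on $E$ by

$$
Q(x)=\frac12\sum_{j,k,l}R(x,e_j,e_k,e_l)^2 .
$$

Then $|\iota_{(x,y)}V_R|^2=Q(x)+Q(y)$ and $\operatorname{tr}Q=\frac12|R|^2$.

Fix a unit vector $x$, and let $z$ be a standard Gaussian vector in $E$. The Jacobi operator $J_z$ is defined by $\langle J_zx,w\rangle=R(x,z,w,z)$. It is symmetric, annihilates $z$, and has norm at most $|z|^2$. Hence

$$
\mathbb E|J_zx|^2\le\mathbb E\big(|z|^4-|z|^2\langle z,x\rangle^2\big)=(n-1)(n+2).
$$

On the other hand, put $M^l_{jk}=R(x,e_j,e_l,e_k)$. The formula for Gaussian fourth moments gives

$$
\mathbb E|J_zx|^2=\sum_l(\operatorname{tr}M^l)^2+\sum_{j,k,l}(M^l_{jk})^2+\sum_{j,k,l}M^l_{jk}M^l_{kj}.
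$$

The middle sum is $2Q(x)$. By the Bianchi identity, $M^l_{jk}-M^l_{kj}=-R(x,e_l,e_k,e_j)$. Squaring and summing this relation shows that the last sum is $Q(x)$. Thus $3Q(x)\le(n-1)(n+2)$, and

$$
b(V_R)^2=\max_{|x|=1}Q(x)\le\frac{(n-1)(n+2)}3. \tag{6.3}
$$

### 6.3. The constant

Put $a=a(V_R)$ and $b=b(V_R)$. By (6.2) and (6.3),

$$
\frac13a^2+\frac54b^2\le\frac{(n-1)(3n+2)}4\le\frac34n^2,\qquad
ab\le\sqrt{\frac{(n-1)^3(n+2)}3}\le\frac{n^2}{\sqrt3}.
$$

Since $\frac34+\frac7{4\sqrt3}<\frac{16}9$, Theorem 2.1 and (2.3) give

$$
(n-1)!!\,|\kappa(R)|\le(4n/3)^m .
$$

By Stirling's formula,

$$
(n-1)!!=\frac{(2m)!}{2^m\,m!}\ge\sqrt2\,e^{-1/(12m)}\Big(\frac ne\Big)^m\ge\Big(\frac ne\Big)^m. \tag{6.4}
$$

This proves (2.6). ∎

## 7. Proof of Theorem 2.2: the lower bounds

We start from the curvature tensor of a hypersurface at a point where half the principal curvatures are $1$ and half are $-1$. This tensor has $\|R\|_{\sec}=|\kappa|=1$. It admits many perturbations that leave $\|R\|_{\sec}$ unchanged, and on average they increase $|\kappa|$.

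### 7.1. A family of curvature tensors

Let $m\ge2$. Write $E=E_+\oplus E_-$, where $E_+$ is spanned by $e_1,\dots,e_m$ and $E_-$ by $e_{m+1},\dots,e_n$. Let $h$ be the diagonal bilinear form with entries $h_i=1$ on $E_+$ and $h_i=-1$ on $E_-$. Put

$$
R^h(x,y,z,w)=h(x,z)h(y,w)-h(x,w)h(y,z).
$$

For two-forms $\omega$ and $\eta$, put

$$
\begin{aligned}
R^{\omega,\eta}(x,y,z,w)={}&2\omega(x,y)\eta(z,w)+\omega(x,z)\eta(y,w)-\omega(x,w)\eta(y,z)\\
&+2\eta(x,y)\omega(z,w)+\eta(x,z)\omega(y,w)-\eta(x,w)\omega(y,z).
\end{aligned}
$$

This is the polarization of the Kähler term in the curvature of a complex space form. It is an algebraic curvature tensor, and $R^{\omega,\eta}(x,y,x,y)=6\,\omega(x,y)\eta(x,y)$.

Let $I$ range over the two-element subsets of $\{1,\dots,m\}$, and $J$ over those of $\{m+1,\dots,n\}$. For a real array $U=(U_{IJ})$, define

$$
R_U=R^h+\sum_{I,J}U_{IJ}R^{e_I,e_J}.
$$

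We regard $U$ as a bilinear form on $\Lambda^2E_+\times\Lambda^2E_-$. Let $\|U\|$ be the maximum of $U(x\wedge y,z\wedge w)$ over orthonormal pairs $x,y\in E_+$ and $z,w\in E_-$.

Every plane in $E$ has an orthonormal basis $x,y$ with $h(x,y)=0$. The components of such a basis satisfy $x_+\perp y_+$ and $x_-\perp y_-$. Write $|x_+|=\cos\alpha$ and $|y_+|=\cos\beta$. The sectional curvature of the plane is

$$
\cos2\alpha\cos2\beta+6\,U(x_+\wedge y_+,x_-\wedge y_-).
$$

The second term is at most $\frac32\|U\|\,|\sin2\alpha\sin2\beta|$ in absolute value. Therefore

$$
\|R_U\|_{\sec}\le\max\Big(1,\frac32\|U\|\Big). \tag{7.1}
$$

### 7.2. The mean of the integrand

Put $w_i=h_i\,e_i\wedge f_i$. These forms commute and square to zero, and

$$
V_{R^h}=-\frac12\Big(\sum_iw_i\Big)^2,\qquad w_1\cdots w_n=e_1\wedge\dots\wedge e_n\wedge f_1\wedge\dots\wedge f_n .
$$

Let $V^{IJ}$ be the four-form attached to $R^{e_I,e_J}$. For $I=\{i<j\}$ and $J=\{k<l\}$, writing $e_{ij}$ for $e_i\wedge e_j$, we have

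$$
V^{IJ}=2(e_{ij}f_{kl}+e_{kl}f_{ij})+(e_{ik}f_{jl}+e_{jl}f_{ik})-(e_{il}f_{jk}+e_{jk}f_{il}).
$$

It follows that $(V^{IJ})^2=12\,w_iw_jw_kw_l$ and $(V^{IJ})^3=0$.

Suppose that the $U_{IJ}$ are independent and centered, with variances $s_{IJ}^2$. In the commutative algebra of even forms we then have

$$
\mathbb E\exp(V_{R_U})=\exp\Big(-\frac12\Big(\sum_iw_i\Big)^2\Big)\prod_{I,J}\Big(1+6s_{IJ}^2\prod_{i\in I\cup J}w_i\Big).
$$

In the first factor, a product of $2k$ distinct $w_i$ has coefficient $(-1)^k(2k-1)!!$. Taking the part of top degree and using (2.3), we find

$$
(-1)^m\,\mathbb E\,\kappa(R_U)=\sum_{0\le j\le m/2}\frac{(n-4j-1)!!}{(n-1)!!}\sum_{\mathcal C}\prod_{(I,J)\in\mathcal C}6s_{IJ}^2. \tag{7.2}
$$

Here $\mathcal C$ runs over the sets of $j$ pairs $(I,J)$ for which the sets $I\cup J$ are disjoint. All the terms are nonnegative.

First let a single $U_{IJ}$ equal $\pm\frac23$ with equal probabilities, and let the others vanish. Then $\|R_U\|_{\sec}\le1$ by (7.1), and the right side of (7.2) equals

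$$
1+\frac8{3(n-1)(n-3)}.
$$

This is the first bound in (2.7).

### 7.3. Gaussian coefficients

Now let all the $U_{IJ}$ be Gaussian, with variance $s^2=1/(40m)$. Write $(m)_k=m!/(m-k)!$. The number of sets $\mathcal C$ of size $j$ is $(m)_{2j}^2/(4^jj!)$, and

$$
\frac{(n-1)!!}{(n-4j-1)!!}\le4^j(m)_{2j}.
$$

So (7.2) gives $\mathbb E|\kappa(R_U)|\ge T_m$, where

$$
T_k=\sum_{0\le j\le k/2}\frac{(k)_{2j}}{j!}\,t^j,\qquad t=\frac{3s^2}8=\frac3{320m}.
$$

These numbers satisfy $T_0=T_1=1$ and $T_{k+1}=T_k+2tkT_{k-1}$. In particular they are nondecreasing, and $T_k\le(1+2tm)T_{k-1}$ for $1\le k\le m$. Using $\log(1+y)\ge y/(1+y)$, we get

$$
\log\frac{T_{k+1}}{T_k}\ge\log\Big(1+\frac{2tk}{1+2tm}\Big)\ge\frac{2tk}{1+4tm},\qquad1\le k<m .
$$

Summing over $k$ gives

$$
\mathbb E|\kappa(R_U)|\ge\exp\frac{3(m-1)}{332}\ge e^{(n-2)/222}. \tag{7.3}
$$

It remains to control $\|U\|$. Let $x,y$ and $x',y'$ be orthonormal pairs, and let $G$ be the $2\times2$ matrix of inner products between them. Since $G$ is a contraction, $1-\operatorname{tr}G+\det G=\det(1-G)\ge0$. This is equivalent to

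$$
|x\wedge y-x'\wedge y'|^2\le|x-x'|^2+|y-y'|^2 .
$$

For unit vectors we also have $|\xi\otimes\zeta-\xi'\otimes\zeta'|^2\le|\xi-\xi'|^2+|\zeta-\zeta'|^2$.

The process $U(x\wedge y,z\wedge w)$ therefore has increments no larger than those of

$$
s\big(\langle g_1,x\rangle+\langle g_2,y\rangle+\langle g_3,z\rangle+\langle g_4,w\rangle\big),
$$

where the $g_i$ are independent standard Gaussian vectors of dimension $m$. The Sudakov–Fernique inequality gives $\mathbb E\|U\|\le4s\sqrt m=4/\sqrt{40}$.

The norm $\|U\|$ is an $s$-Lipschitz function of a standard Gaussian array. By Gaussian concentration and the inequality $y^m\le e^{m(y-1)}$,

$$
\mathbb E\Big(\frac32\|U\|\Big)^m\le\exp\Big(m\Big(\frac6{\sqrt{40}}-1+\frac9{320}\Big)\Big)\le1 .
$$

Hence, by (7.1) and homogeneity,

$$
\mathbb E|\kappa(R_U)|\le\Gamma_n\,\mathbb E\|R_U\|_{\sec}^m\le2\Gamma_n .
$$

Comparison with (7.3) gives the second bound in (2.7). ∎

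## 8. Curvature tensors of small norm

By (6.3), the condition $\|R\|_{\sec}\le1$ implies $|R|^2\le\frac23n(n-1)(n+2)$. The random tensors of Section 7.3 have $|R|^2$ of order $n^3$, whereas the unit sphere has $|R|^2=2n(n-1)$. We now show that exponential growth of $\kappa$ requires the maximal order $n^3$.

**Theorem 8.1.** *For every $\delta>0$ there are $c_\delta>0$ and $n_\delta$ with the following property. If $n\ge n_\delta$ is even, $\|R\|_{\sec}\le1$ and $|R|^2\le c_\delta n^3$, then*

$$
|\kappa(R)|\le(1+\delta)^n .
$$

*Consequently, a metric on $S^n$ satisfying these two bounds at every point has volume at least $(1+\delta)^{-n}\sigma_n$.*

The hypothesis on $|R|$ allows all eigenvalues of the curvature operator to be as large as a small multiple of $\sqrt n$. By (2.7), it cannot be dropped from the first assertion when $\delta$ is small.

### 8.1. The Clifford estimate when $b$ is small

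For $\rho>0$, let $\Phi(\rho)$ be the supremum of $\|c(\varphi)\|/L$ over all $L$, all systems $(\gamma_i)$ as in Section 5.2, and all four-forms with $a(\varphi)\le1$ and $b(\varphi)\le\rho$. The function $\Phi$ is nondecreasing, and it is finite by (5.6). From (5.4) and (5.5),

$$
\Phi(\rho)^2\le\frac{\rho^2}{16}+\frac{2+6\rho^2}8\,\Phi(3\rho).
$$

Letting $\rho\to0$ gives $\Phi(0+)^2\le\Phi(0+)/4$. Therefore

$$
\lim_{\rho\to0}\Phi(\rho)\le\frac14. \tag{8.1}
$$

### 8.2. Shrinking a few directions

Fix $\rho\in(0,1)$. Suppose that $n\ge\rho^{-2}$, $\|R\|_{\sec}\le1$ and $|R|^2\le\rho^3n^3$.

The quadratic form $Q$ of Section 6.2 has eigenvalues in $[0,n^2]$, and its trace is at most $\rho^3n^3/2$. So at most $\rho n/2$ of its eigenvalues exceed $\rho^2n^2$. Let $S$ be the linear map that multiplies the corresponding eigenvectors by $\rho$ and fixes the others. Put

$$
\widetilde R(x,y,z,w)=R(Sx,Sy,Sz,Sw),\qquad V=V_{\widetilde R}.
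$$

Then $\kappa(\widetilde R)=(\det S)^2\kappa(R)$, and so

$$
|\kappa(R)|\le\rho^{-\rho n}\,|\kappa(\widetilde R)|. \tag{8.2}
$$

The form $V$ is the pullback of $V_R$ by the contraction $S\oplus S$. Hence $a(V)\le a(V_R)$ and $|\iota_{(x,y)}V|^2\le Q(Sx)+Q(Sy)$. It follows that

$$
a(V)\le n,\qquad b(V)\le\rho n. \tag{8.3}
$$

### 8.3. A bound on $A$ that depends on the degree

We use the notation of Sections 5.3 and 5.4 for this $V$, with $F=E\oplus E$ and $N=2n$. Let $\nu$ be the two-form on $F\oplus F$ with matrix

$$
\sqrt n\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$

where $1$ is the identity of $F$. Then $|\nu|^2=2n^2$ and $|\iota_x\nu|^2=n|x|^2$. Moreover, $\nu$ is orthogonal to all the forms $\omega^+$ and $\omega^\times$.

On $\Lambda^kF$,

$$
c(\nu)=\sqrt n\sum_{i=1}^N\gamma_i\gamma_i'=\sqrt{-1}\,\sqrt n\,(2k-N).
$$

Write $k=tN$. By (5.3), on $\Lambda^kF$ we have

$$
2n^2-c(\nu\wedge\nu)=2Nn^2(1-2t)^2 .
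$$

Combining this with (5.10) gives, again on $\Lambda^kF$,

$$
A=|V|^2+\frac{n^2}4-\frac18c(q+\nu\wedge\nu)-\frac{Nn^2}4(1-2t)^2. \tag{8.4}
$$

Add $\nu$ to the family in (5.11). By orthogonality, (8.3) and the assumption $n\ge\rho^{-2}$, the enlarged family has bounds $(\sqrt2\,n,\sqrt7\,\rho n)$. So (5.2) gives

$$
a(q+\nu\wedge\nu)\le(4+14\rho^2)n^2,\qquad b(q+\nu\wedge\nu)\le13\rho n^2 .
$$

By the definition of $\Phi$,

$$
\frac18\|c(q+\nu\wedge\nu)\|\le Nn^2\Big(1+\frac72\rho^2\Big)\Phi(4\rho).
$$

Also, $|V|^2+n^2/4\le Nn^2\rho^2$, by (2.2), (8.3) and $n\ge\rho^{-2}$. Thus (8.4) yields

$$
A\le Nn^2\big(t(1-t)+\zeta(\rho)\big)\quad\text{on }\Lambda^{tN}F, \tag{8.5}
$$

where

$$
\zeta(\rho)=\Big(1+\frac72\rho^2\Big)\max\Big(\Phi(4\rho),\frac14\Big)-\frac14+\rho^2 .
$$

The number $\zeta(\rho)$ is positive and does not depend on $n$. By (8.1), it tends to zero with $\rho$.

### 8.4. The limit

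On $\Lambda^{4j}F$ we have $t=j/m$. Insert (8.5) into (5.7), and use (2.3) and (6.4). This gives

$$
\kappa(\widetilde R)^2\le\prod_{j=1}^me^2\Big(\frac jm\Big(1-\frac jm\Big)+\zeta(\rho)+\frac1m\Big).
$$

Together with (8.2), it shows that for fixed $\rho$, as $n\to\infty$,

$$
\frac1n\log|\kappa(R)|\le\rho\log\frac1\rho+\frac14\Big(2+\int_0^1\log\big(t(1-t)+\zeta(\rho)\big)\,dt\Big)+o(1),
$$

uniformly over the tensors $R$ under consideration.

Since $\int_0^1\log(t(1-t))\,dt=-2$, the first two terms on the right tend to zero with $\rho$. Choose $\rho$ so that their sum is less than $\log(1+\delta)$. Then take $c_\delta=\rho^3$ and $n_\delta$ sufficiently large. This proves the first assertion of Theorem 8.1, and the second follows from (2.4). ∎
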